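\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\P}{\operatorname{\mathsf P}}
\newcommand{\E}{\operatorname{\mathsf E}}
\newcommand{\I}{\mathsf 1}
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\begin{document}

\title{On uniqueness and atoms of critical\\ Gaussian multiplicative chaos}
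\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve two problems of Shamov on Gaussian multiplicative chaos (GMC) with infinite expectation. First, such a GMC need not be unique. We construct a stationary Gaussian field on the circle, of $\sigma$-positive type, that carries a continuum of pairwise singular critical GMCs. Each of them is a limit in probability of renormalized martingale approximations, of renormalized mollifications, and of renormalized subcritical chaoses. Second, for an arbitrary Gaussian field on a nonatomic measure space, no GMC has atoms.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The object of interest}

Let $h$ be a generalized Gaussian field on a measure space $(\cT,\mu)$. Shamov \cite{Sha} proposed to give meaning to the formal expression $e^{h(t)}\mu(dt)$ through its behavior under translations of the field. A random finite measure $M$, whose expectation is absolutely continuous with respect to $\mu$, is called a Gaussian multiplicative chaos (GMC) if it is a function of $h$ and
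\begin{equation}
M(h+\xi,dt)=e^{\xi(t)}M(h,dt)\quad\text{a.s.}\label{eq:rule}
\end{equation}
for each Cameron-Martin vector $\xi$. It is called subcritical if $\E M$ is $\sigma$-finite.

Rule \eqref{eq:rule} involves neither an approximation scheme nor a normalizing constant, and the critical chaos of a logarithmic field satisfies it as well. It is thus a natural starting point for a theory of critical chaos with a general covariance. The two basic questions of such a theory were raised in \cite[Sections 3.1 and 6.8]{Sha}.

\begin{problem}\label{pr:unique}
Without subcriticality, do the field and the null sets of $\E M$ determine $M$ up to a deterministic density?
\end{problem}

\begin{problem}\label{pr:atoms}
Without subcriticality, is $M$ nonatomic whenever $\mu$ is?
\end{problem}

We show that the answer is negative for the first problem and positive for the second. We begin by recalling the cases that were understood before.

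\subsubsection{Subcritical chaos \cite{Kah,Sha}}

Kahane considered kernels of $\sigma$-positive type, that is, sums of continuous, nonnegative, positive definite kernels. He proved that the law of the associated martingale limit does not depend on the decomposition. Shamov answered both problems affirmatively for subcritical GMC with any kernel. His proofs identify the law of the field as seen from an $M$-typical point with a translate of the Gaussian measure. If $\E M$ is not $\sigma$-finite, this law becomes an infinite measure and the identification is unavailable.

\subsubsection{Critical chaos of logarithmic fields \cite{DRSV1,DRSV2,JS,Pow1,APS,Pow2,Lac1}}

For the kernel $2d\log|t-s|^{-1}$ on a domain of $\RR^d$, perturbed by a sufficiently regular function, the martingale limit vanishes. A nontrivial measure is obtained by renormalizing the martingale \cite{DRSV2}, by renormalizing the exponential of the mollified field \cite{JS}, or by renormalizing the subcritical chaos of $\gamma h$ as $\gamma\uparrow1$ \cite{APS,Pow2}. Up to constants, all three limits equal the derivative martingale of \cite{DRSV1}; see \cite{Lac1} for a unified proof and \cite{Lac2} for singular base measures. This measure has no atoms \cite{DRSV1}, and neither does its analogue for cascades \cite{BKNSW}.

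The closest general result is that of Junnila and Saksman \cite{JS}. They show that two approximations have the same nonatomic limit when their covariances stay within a bounded distance and become close off the diagonal.

\subsection{Failure of uniqueness}

Our main result, Theorem \ref{thm:main}, is that none of these uniqueness statements extends to general critical fields.

\begin{quote}\itshape
There is a stationary Gaussian field on the circle, with a covariance of $\sigma$-positive type that is smooth off the diagonal, which carries a continuum of pairwise singular critical GMCs. Each of the three constructions above converges in probability to any prescribed member of this family along a suitable deterministic sequence.
\end{quote}

The failure cannot be repaired by the usual additional axioms. All of these measures are stationary, are locally determined by the field, have full support, and have moments of every order below $1$. Nor can it be repaired by asking only for uniqueness in law.

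The idea is to regard a GMC as the response of the field to a boundary condition at infinitely small scales. As boundary conditions we use the $\alpha$-stable random measures $S_\alpha$ with $\alpha<1$, which approach Lebesgue measure as $\alpha\to1$. Multiplication by the exponential of a rapidly decorrelating field turns one stable measure, approximately, into another. For the random energy model in its frozen phase, the new index does not depend on the old one. We construct fields for which it depends on the old one very sensitively. When such fields are placed at widely separated scales, boundary conditions that become deterministic in the limit still produce different measures.

Several ingredients are classical. The action of random weights on stable laws is that of the smoothing transform \cite{DL}, and it underlies atomic chaos \cite{BJRV,MRV}. Stable limits for the random energy model are proved in \cite{BKL}. Our Lemma \ref{lem:freeze} is a continuous version of that result, and uses the parabolic shape of high Gaussian peaks \cite{LLR}. The dependence of the stable index on the temperature was suggested by the spherical $p$-spin model \cite{CS}.

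\subsection{Atoms}

Theorem \ref{thm:atoms} states that a GMC over a nonatomic measure has no atoms, with no hypothesis on the field or on moments. The known atomic chaoses \cite{BJRV,MRV} involve randomness beyond the field. The theorem shows that this is unavoidable for any atomic measure that has a diffuse expectation and transforms according to \eqref{eq:rule}. The proof rests on a dimension-free inequality for sums of Gaussian exponentials.

\subsection{Organization of the paper}
\begin{itemize}
\item Section \ref{sec:setup} recalls the definitions and the one result of \cite{Sha} that we use.
\item Section \ref{sec:results} states the two theorems.
\item Section \ref{sec:atoms} proves nonatomicity.
\item Section \ref{sec:main} constructs the field with many GMCs.
\end{itemize}

\subsection{Notation and standard assumptions}

All Gaussian fields are centered. We write $\TT=\RR/\ZZ$, and $dt$ for Lebesgue measure on it. For a measure $\nu$ we write $\nu[A]$ for the mass of a set and $\nu[f]$ for the integral of a function. Finite measures on a compact metric space carry the weak topology. For $w\in C^1(\TT)$ we put $\norm w:=\sup|w|+\sup|w'|$. A Gaussian field with smooth covariance is taken in its smooth version; its $C^k$ norms have all exponential moments by Fernique's theorem. For such a field $F$ on $\TT$,
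\[
\cE(F)(dt):=\exp\left[F(t)-\tfrac12\E F(t)^2\right]dt.
\]

\section{The setup\label{sec:setup}}

Let $X=(X_k)$ be a sequence of independent standard Gaussians, let $H=\ell^2$, and let $(\cT,\mu)$ be a standard $\sigma$-finite measure space. Following \cite{Sha}, a generalized Gaussian field is a pair $(X,Y)$, where $\xi\mapsto\ip{Y(\cdot)}{\xi}$ is a continuous linear map from $H$ to $L^0(\mu)$. Informally the field is $\sum_kX_kY_k(t)$. We fix finite Borel versions of the coordinates $Y_k$.

\begin{defn}
A \emph{GMC} over $(X,Y)$ is a random finite positive measure $M=M(X)$ on $\cT$ such that:
\begin{enumerate}
\item for every $\mu$-null set $A$, $M[A]=0$ a.s.;
\item for every $\xi\in H$, $M(X+\xi,dt)=e^{\ip{Y(t)}{\xi}}M(X,dt)$ a.s.
\end{enumerate}
It is \emph{subcritical} if $\E M$ is $\sigma$-finite.
\end{defn}

\begin{thm}[{\cite[Theorem 17 and Corollary 18]{Sha}}]\label{thm:shamov}
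If $M$ is a subcritical GMC over $(X,Y)$ with expectation $\nu$, then for all measurable $\Phi\ge0$
\[
\E\int\Phi(X,t)\,M(X,dt)=\int\E\Phi(X+Y(t),t)\,\nu(dt).
\]
In particular, $M$ is determined by $Y$ and $\nu$.
\end{thm}

A stationary field $h$ on $\TT$ with covariance $K\in L^1$ fits into this framework, with $X$ the sequence of its normalized real Fourier coefficients. The space $H$ is then identified with the real functions $\xi$ satisfying $\sum_l|\hat\xi(l)|^2/\hat K(l)<\infty$. It embeds continuously in $L^2(\TT)$, and its trigonometric polynomials are dense in it. We write $M(h)$ for $M(X)$.

We also use a standard consequence of the Cameron-Martin formula: for every measurable $\Phi$, the map $\xi\mapsto\Phi(X+\xi)$ is continuous in probability on $H$.

\section{Main results\label{sec:results}}

\subsection{Nonatomicity}

\begin{thm}\label{thm:atoms}
Let $M$ be a GMC over a generalized Gaussian field on $(\cT,\mu)$. If $\mu$ has no atoms, then almost surely $M$ has no atoms.
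\end{thm}

\subsection{Non-uniqueness}

Let $\Theta:=[\frac14,\frac34]$. A \emph{mollifier} is a function $\varphi\in C_c^\infty(\RR)$ of integral $1$, and $\varphi_\delta:=\delta^{-1}\varphi(\cdot/\delta)$.

\begin{thm}\label{thm:main}
Let $0<\eps<\frac14$. There is a stationary Gaussian field $h=\sum_{i\ge1}\chi_i$ on $\TT$, where the $\chi_i$ are independent smooth stationary fields with nonnegative covariances, and there are random measures $M^\theta$, $\theta\in\Theta$, with the following properties.
\begin{enumerate}
\item[(a)] \emph{The field is critical.} Its covariance $K$ is smooth on $\TT\setminus\{0\}$, and $\int e^{\gamma^2K(t)}dt<\infty$ for all $\gamma\in(0,1)$. So for such $\gamma$ the martingale $\cE(\gamma\chi_1+\dots+\gamma\chi_i)$ converges in $L^2$ to the subcritical chaos $M_\gamma$. There is no nonzero subcritical GMC over $h$ itself.
\item[(b)] \emph{Each $M^\theta$ is a GMC over $h$.} It is jointly stationary with $h$, and its restriction to an open arc is a function of the restriction of $h$ to that arc. Almost surely it has full support and no atoms. We have $\E M^\theta[A]=\infty$ whenever $A$ has positive Lebesgue measure, and $\E M^\theta[\TT]^p<\infty$ for $0<p<1$.
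\item[(c)] \emph{These GMCs are different.} If $\theta\ne\theta'$, then $M^\theta$ and $M^{\theta'}$ are almost surely mutually singular. Moreover,
\begin{equation}
\left|\E e^{-sM^\theta[\TT]}-e^{-s^\theta}\right|\le\eps,\qquad 0\le s\le1.\label{eq:law}
\end{equation}
\item[(d)] \emph{Each construction yields each of them.} For every $\theta$ there are deterministic sequences $i_n\to\infty$, $\delta_n\to0$, $\alpha_n\uparrow1$ and $c_n,c_n',c_n''>0$ such that, for every mollifier $\varphi$, all three sequences
\[
c_n\,e^{\chi_1(t)+\dots+\chi_{i_n}(t)}dt,\qquad c_n'\,e^{h*\varphi_{\delta_n}(t)}dt,\qquad c_n''\,M_{\alpha_n}
\]
converge in probability to $M^\theta$.
\end{enumerate}
\end{thm}

Parts (b) and (c) answer Problem \ref{pr:unique}.

\begin{rem}
For small $\eps$, \eqref{eq:law} shows that $M^{1/4}$ and $M^{3/4}$ have different laws, even after multiplication by constants. Indeed, if $\{\theta,\theta'\}=\{\frac14,\frac34\}$, the functions $e^{-s^\theta}$ and $e^{-(cs)^{\theta'}}$ on $[0,1]$ are at a positive uniform distance, uniformly in $c\in[0,1]$. Grouping the $\chi_i$ along the sequences $(i_n)$ therefore gives two $\sigma$-positive decompositions of one kernel whose renormalized martingales converge to measures with different laws. So Kahane's uniqueness theorem has no critical counterpart.
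\end{rem}

\begin{rem}
Part (a) also gives a stationary example of a phenomenon found by Sato and Tamashiro \cite{ST}: exponential moments of $K$ of all orders below $1$ do not guarantee a subcritical chaos.
\end{rem}

\section{Proof of Theorem \ref{thm:atoms}\label{sec:atoms}}

The following lemma says that if a sum of Gaussian exponentials is rarely large, then a term that is heavy at a random point is already heavy at the origin.

\begin{lem}\label{lem:heavy}
Let $y$ be a standard Gaussian vector in $\RR^d$. Let $m_i(y)=c_ie^{\ip y{v_i}}$ be countably many functions, with $c_i>0$ and $v_i\in\RR^d$, and let $F=\sum_im_i$. For $\kappa\in(0,1)$ and $R>0$,
\[
\P\left\{F\le2,\ \exists i:\ m_i\ge\kappa,\ c_i<\kappa e^{-R}\right\}\le\frac{25e^{-R}}\kappa+C_{\kappa,R}\P\{F\ge4\},
\]
where $C_{\kappa,R}$ depends only on $\kappa$ and $R$.
\end{lem}

\begin{proof}
Put $F_i:=\sum_{j:|v_j|\le|v_i|}m_j$. At any point of $\RR^d$ and for any $a,L>0$,
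\begin{equation}
\#\{i:\ m_i\ge a,\ F_i\le L\}\le L/a.\label{eq:count}
\end{equation}
To see this, take a finite set of such indices and use the bound on $F_i$ for the one with the largest $|v_i|$.

For $v_i\neq0$ let $e_i:=v_i/(|v_i|\max(1,|v_i|))$. Then $|e_i|\le1$, and $|\ip{e_i}{v_j}|\le1$ whenever $|v_j|\le|v_i|$. Hence a translation by $\lambda e_i$ changes $m_i$ and $F_i$ by factors of at most $e^{|\lambda|}$.

If $m_i\ge\kappa$ and $c_i<\kappa e^{-R}$, then $\ip y{v_i}>R$. For $|v_i|<1$ this forces $\ip y{e_i}>R$. So the event in the lemma is covered by the sets
\begin{align*}
A_i&:=\{m_i\ge\kappa,\ F\le2,\ \ip y{e_i}>R\},&&v_i\ne0,\\
A_i'&:=\{m_i\ge\kappa,\ F\le2,\ \ip y{e_i}\le R\},&&|v_i|\ge1.
\end{align*}
Recall that $\P[A+\xi]=\E\I_Ae^{-\ip y\xi-|\xi|^2/2}$.

The set $A_i-e_i$ has probability at least $e^{R-1/2}\P[A_i]$ and lies in $\{m_i\ge\kappa/e,\ F_i\le2e\}$. By \eqref{eq:count},
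\[
\sum_i\P[A_i]\le e^{1/2-R}\cdot 2e^2/\kappa\le25e^{-R}/\kappa.
\]
Next let $\lambda:=\log(4/\kappa)$. If $|v_i|\ge1$ then $\ip{e_i}{v_i}=1$, so $A_i'+\lambda e_i$ lies in $\{m_i\ge4,\ F_i\le8/\kappa\}$, which is a subset of $\{F\ge4\}$. The probability of $A_i'+\lambda e_i$ is at least $e^{-\lambda R-\lambda^2/2}\P[A_i']$. By \eqref{eq:count} again,
\[
\sum_i\P[A_i']\le\frac2\kappa e^{\lambda R+\lambda^2/2}\P\{F\ge4\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:atoms}]
We may take $\cT=[0,1]$. For a finite set $I$ of coordinates there is a random $\sigma$-finite measure $N_I$, depending only on $(X_k)_{k\notin I}$, such that
\begin{equation}
M(X,dt)=\exp\Big[\sum_{k\in I}X_kY_k(t)\Big]N_I(dt)\quad\text{a.s.}\label{eq:factor}
\end{equation}
Indeed, write $X=(y,\omega)$ with $y\in\RR^I$. By the shift rule and Fubini's theorem, $M(y,\omega)=e^{\ip{y-y_0}Y}M(y_0,\omega)$ for almost all $(y_0,y,\omega)$, and we fix a typical $y_0$.

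Suppose that $M$ has an atom with positive probability. Let $Q:=M[\cT]+\I\{M=0\}$, and choose $\kappa\in(0,1)$ such that
\[
p:=\P\{M\text{ has an atom of mass}\ge2\kappa Q\}>0.
\]
Fix $R$ with $25e^{-R}/\kappa\le p/8$. There are positive functions $Q_n$ of $X_1,\dots,X_n$ converging to $Q$ in probability. Fix $n$ so large that
\begin{gather*}
\P\{M[\cT]\le2Q_n,\ M\text{ has an atom of mass}\ge\kappa Q_n\}\ge p/2,\\
C_{\kappa,R}\P\{M[\cT]\ge4Q_n\}\le p/8.
\end{gather*}

Let $n'>n$ and $I=\{n+1,\dots,n'\}$. Condition on the coordinates outside $I$, and apply Lemma \ref{lem:heavy} with $c_i=N_I\{t_i\}/Q_n$ and $v_i=(Y_k(t_i))_{k\in I}$, where $t_i$ are the atoms of $N_I$. With probability at least $p/4$, we obtain a point $t$ with $M\{t\}\ge\kappa Q_n$ and $N_I\{t\}\ge\kappa e^{-R}Q_n$.

Let $X'$ be an independent copy of $X$, and let $X^{n'}$ be $X$ with the coordinates in $I$ replaced by those of $X'$. Given $X$, the sum $\sum_{k\in I}X'_kY_k(t)$ is nonnegative with probability at least $\frac12$. By \eqref{eq:factor},
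\begin{equation}
\P\left\{\exists t:\ M(X)\{t\}\ge\kappa Q_n,\ M(X^{n'})\{t\}\ge\kappa e^{-R}Q_n\right\}\ge p/8.\label{eq:common}
\end{equation}

Now let $n'\to\infty$, and put $X^\infty:=(X_1,\dots,X_n,X'_{n+1},X'_{n+2},\dots)$. All the $X^{n'}$ have the same law, so approximating $M$ by functions of finitely many coordinates shows that $M(X^{n'})\to M(X^\infty)$ in probability. The condition in \eqref{eq:common} is closed in the second measure, because $(\nu,t)\mapsto\nu\{t\}$ is upper semicontinuous and $\cT$ is compact. Thus $M(X)$ and $M(X^\infty)$ share an atom with positive probability.

By \eqref{eq:factor} with $I=\{1,\dots,n\}$, the measures $M(X^\infty)$ and $M(X')$ have the same atoms. But given $X$, the atoms of $M(X)$ form a countable, hence $\mu$-null, set, and the independent measure $M(X')$ almost surely gives it zero mass. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}\label{sec:main}}

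\subsection{Outline}

For $m\in(0,1)$ let $S_m$ be the $m$-stable random measure on $\TT$, characterized by
\[
\E e^{-S_m[f]}=\exp\Big(-\int f^m\,dt\Big),\qquad f\ge0.
\]
The field will be a sum of independent smooth \emph{blocks} $B_n$. For $\beta$ in a suitable range, $e^{\beta B_n}dt$ is close in law to a multiple of $S_{m_n(\beta)}$. Computing Laplace functionals, one sees that $e^{B_n}S_\alpha$ is then close to a multiple of $S_{\alpha m_n(\alpha)}$. We arrange that the recursion
\begin{equation}
\alpha_{n-1}=\alpha_n\,m_n(\alpha_n)\label{eq:rec}
\end{equation}
has a solution tending to $1$ for every $\alpha_0=\theta\in\Theta$. Along such a solution, the conditional Laplace functionals of suitable multiples of $e^{B_1+\dots+B_n}S_{\alpha_n}$, given the field, form an approximate martingale. Its limit defines $M^\theta$.

For this to work, $\beta m_n(\beta)$ has to decrease steeply. A block is therefore built from many sparse, rapidly oscillating fields. After the oscillations are averaged out, $e^{\beta B}$ behaves like the exponential of a new Gaussian field whose variance grows \emph{exponentially} in $\beta^2$. It is the new field that freezes.

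Section \ref{sub:key} states the properties of a block. Sections \ref{sub:construction} and \ref{sub:proof} deduce the theorem. Sections \ref{sub:freeze} and \ref{sub:block} prove the statement about blocks.

\subsection{Key lemmas\label{sub:key}}

For $p\in(0,1)$ and $r\ge1$ we compare the laws of random measures on $\TT$ by
\[
d_{p,r}(\eta,\eta'):=\sup_{\norm w\le r}\ \sup_{0<s\le1}s^{-p}\left|\E e^{-s\eta[e^w]}-\E e^{-s\eta'[e^w]}\right|.
\]

\begin{lem}\label{lem:d}
\emph{(i)} Suppose that $\E e^{-\eta_i[f]}\to\E e^{-\eta[f]}$ for all positive continuous $f$. Suppose also that $1-\E e^{-s\eta_i[\TT]}\le Cs^{p'}$ for some $p'>p$, all $s\le1$ and all large $i$. Then $d_{p,r}(\eta_i,\eta)\to0$.

\emph{(ii)} If $p<m<1$ and $d_{p,r}(\eta,S_m)\le\eps\le1$, then for every $w\in C^1(\TT)$ and $0<s\le1$
\[
\Big|\E e^{-s\eta[e^w]}-\exp\Big(-s^m\!\int e^{mw}dt\Big)\Big|\le s^p\left(\eps+2e^{\norm w}\I\{\norm w>r\}\right).
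\]
\end{lem}

\begin{proof}
By concavity, $1-\E e^{-s\eta[e^w]}\le e^{\norm w}(1-\E e^{-s\eta[\TT]})$ for any random measure $\eta$. In (i) this makes the contribution of $s\le s_0$ at most $Ce^rs_0^{p'-p}$. For $s\ge s_0$ the functions $w+\log s$ range over a relatively compact subset of $C(\TT)$. The functionals $w\mapsto\E e^{-\eta_i[e^w]}$ are $1$-Lipschitz in the uniform norm, so they converge uniformly there.

In (ii) only the case $\norm w>r$ needs proof. We have $1-\E e^{-s\eta[\TT]}\le s^m+\eps s^p\le2s^p$, so both terms on the left lie in $[1-2e^{\norm w}s^p,1]$.
\end{proof}

Fix a smooth, even, nonnegative, positive definite function $k$ on $\RR$, supported in $[-\frac12,\frac12]$, with $k(0)=1$. For an integer $N\ge1$, the function $k_N(t):=k(Nt)$, $|t|\le\frac12$, is positive definite on $\TT$. Let
\[
\Psi(z):=\int_\RR\left(e^{zk(v)}-1\right)dv.
\]
This is a power series with positive coefficients and no constant term, and $0\le k\le k(0)=1$. Hence
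\begin{equation}
\Psi(z)/z\text{ is strictly increasing on }(0,\infty),\qquad\log\Psi(z)\sim z\quad(z\to\infty).\label{eq:Psi}
\end{equation}

\begin{defn}
A \emph{block} is specified by $a>0$, $b\in(0,1)$ and positive integers $N\ge3$, $q$, $\ell$. Define $u=u_N>0$, $\rho$ and $J$ by
\[
\sqrt{2\pi}\,e^{u^2/2}=N,\qquad\rho:=u^2/\Psi(b^2a),\qquad J:=\lfloor\rho q\rfloor.
\]
Let $g_1,\dots,g_J$ be independent stationary Gaussian fields on $\TT^2$ with covariance $a\,k_N(t)k_q(v)$, and put
\[
\chi_j(t):=g_j(t,\ell^jt),\qquad\bar\chi_j(t):=\int_\TT g_j(t,v)\,dv,\qquad B:=\sum_{j\le J}\chi_j.
\]
\end{defn}

The $\chi_j$ are independent, smooth and stationary, with nonnegative covariances. The covariance of $B$ is $K_B(t)=a\,k_N(t)\sum_jk_q(\ell^jt)$, and its variance is $V=Ja$.

To treat the three approximations together, we introduce a parameter $\tau=(\beta,\sigma,\iota)\in(0,1]\times[0,1]\times\{0,1\}$ and set
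\begin{gather*}
B^\tau:=\beta\Big(\sum_{j\le\sigma J}\chi_j+\iota\sum_{\sigma J<j\le J}\bar\chi_j\Big),\\
\Psi_\tau(z):=\sigma\Psi(\beta^2z)+\iota(1-\sigma)\Psi'(0)\beta^2z,\qquad m(\tau):=\left(\frac{\Psi(b^2a)}{\Psi_\tau(a)}\right)^{1/2}\in(0,\infty].
\end{gather*}
Thus $B^{(\beta,1,0)}=\beta B$, the field $B^{(1,\sigma,0)}$ is a partial sum of $B$, and $B^{(1,\sigma,1)}$ will approximate a mollification of $B$. The function $m$ depends only on $a$ and $b$. Finally, let
\[
|F|_\delta:=\sum_{l\in\ZZ}|\hat F(l)|(1+\delta|l|)^{-2}.
\]

\begin{lem}\label{lem:block}
Fix $a>0$, $b\in(0,1)$, and $\gamma>0$ with $\Psi(\gamma^2a)\le\frac14\Psi(b^2a)$. Fix $p,\eps\in(0,1)$, $r\ge1$, and a compact set $\Pi$ of parameters on which $p<m(\tau)<1$. Then there are $N,q,\ell$ and a continuous function $c:\Pi\to(0,\infty)$ such that:
\begin{enumerate}
\item[(i)] for all $\tau\in\Pi$, the measure $\eta^\tau:=c(\tau)\cE(B^\tau)$ satisfies $d_{p,r}(\eta^\tau,S_{m(\tau)})\le\eps$;
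\item[(ii)] $K_B(t)=0$ for $|t|\ge\eps$, and $\int(e^{\gamma^2K_B}-1)\,dt\le\eps$;
\item[(iii)] $c(\tau)e^{-\eps V}\le\eps$ for all $\tau\in\Pi$;
\item[(iv)] if $\tau=(1,\sigma,1)$ and $\delta=\ell^{-\lfloor\sigma J\rfloor-1/2}$, then $\delta\le\eps$ and
\[
\E\left(\delta\norm{B^\tau}+|B-B^\tau|_\delta\right)\le\eps.
\]
\end{enumerate}
\end{lem}

\subsection{The construction\label{sub:construction}}

\paragraph{The exponents.} Put $\alpha_0(\theta):=\theta$. Suppose that $\alpha_{n-1}:\Theta\to(0,1)$ is continuous and injective, with minimum $\underline\alpha_{n-1}$ and maximum $\overline\alpha_{n-1}$. Let $b_n:=(1+\overline\alpha_{n-1})/2$. Using \eqref{eq:Psi}, choose $a_n$ so large that
\[
\Psi(\overline\alpha_{n-1}^2a_n)\le\tfrac14\Psi(b_n^2a_n),\qquad\Psi'(0)a_n<\Psi(b_n^2a_n)<\underline\alpha_{n-1}^2\Psi(a_n).
\]
Let $m_n$ be the corresponding function $m$. Then $m_n(1,1,0)<\underline\alpha_{n-1}$.

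By \eqref{eq:Psi}, the function $\beta\mapsto\beta m_n(\beta,1,0)$ is strictly decreasing on $[b_n,1]$. It goes from $b_n>\overline\alpha_{n-1}$ to a value below $\underline\alpha_{n-1}$. So there is a unique $\alpha_n(\theta)\in(b_n,1)$ solving \eqref{eq:rec}, that is,
\[
m_n(\tau_n)=\alpha_{n-1}/\alpha_n\qquad\text{for }\tau_n:=(\alpha_n,1,0).
\]
The function $\alpha_n$ is continuous and injective, and $\alpha_n\uparrow1$ uniformly in $\theta$.

Likewise, for $\iota\in\{0,1\}$ the function $\sigma\mapsto m_n(1,\sigma,\iota)$ decreases strictly on $[0,1]$ from a value above $1$ to a value below $\underline\alpha_{n-1}$. So there are parameters $\tau_n'=(1,\sigma_n',0)$ and $\tau_n''=(1,\sigma_n'',1)$, continuous in $\theta$, with
\[
m_n(\tau_n')=m_n(\tau_n'')=\alpha_{n-1}.
\]
Let $\Pi_n$ be the compact set of all values of $\tau_n,\tau_n',\tau_n''$, and let $p_n:=(1-2^{-n})\underline\alpha_{n-1}$. Then $p_n<m_n<1$ on $\Pi_n$, and $p_n\uparrow1$. Choose also $\Delta_n\in(0,1]$ such that
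\begin{equation}
|\theta-\theta'|\ge1/n\ \Longrightarrow\ |\alpha_n(\theta)-\alpha_n(\theta')|\ge2\Delta_n.\label{eq:sep}
\end{equation}

\paragraph{The blocks.} We now choose independent blocks $B_1,B_2,\dots$ with parameters $(a_n,b_n)$. Their covariances and variances are denoted by $K_n$ and $V_n$, and the other objects attached to $B_n$ also carry the subscript $n$. Put $h_n:=B_1+\dots+B_n$, and let $\cF_n$ be generated by the fields $g_j$ of the first $n$ blocks.

For each $\theta$ define functions $W_n$ and measures $Z_n$ by $W_0:=0$ and
\begin{equation}
Z_n(dt):=e^{\alpha_nW_n(t)}dt=e^{\alpha_nW_{n-1}(t)}\eta_n^{\tau_n}(dt).\label{eq:Z}
\end{equation}
So $W_n$ equals $h_n$ plus a deterministic constant, which is bounded in $\theta$. The $\cF_n$-measurable variables
\[
T_n:=n+\sum_{j\le n}(\norm{B_j}+2V_j),\qquad D_n:=T_n+\max_{j\le n}\sup_\theta\norm{W_j}
\]
increase with $n$ and have all exponential moments.

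Suppose that the first $n-1$ blocks have been chosen. Take $r_n\ge1$ with
\begin{equation}
\E\,2e^{D_{n-1}}\I\{D_{n-1}>r_n\}\le\eps2^{-n-1},\label{eq:r}
\end{equation}
and put
\begin{equation}
Q_n:=\E e^{D_{n-1}}+\Delta_n^{-1}+\sum_{j<n}\ell_j^{J_j+1},\qquad\eps_n:=\eps\,4^{-n}Q_n^{-3}.\label{eq:eps}
\end{equation}
Let $B_n$ be given by Lemma \ref{lem:block} with the data $a_n$, $b_n$, $\gamma=\overline\alpha_{n-1}$, $p_n$, $\eps_n$, $r_n$, $\Pi_n$.

\paragraph{The field.} Since $\overline\alpha_{n-1}\ge\frac34$, Lemma \ref{lem:block}(ii) gives
\begin{equation}
\E|\hat B_n(l)|^2\le\int K_n\,dt\le2\eps_n,\qquad l\in\ZZ.\label{eq:fourier}
\end{equation}
So $h:=\sum_nB_n$ converges almost surely in the Sobolev space $H^{-1}(\TT)$. Its covariance $K=\sum_nK_n$ is a locally finite sum on $\TT\setminus\{0\}$. The series $\sum_i\chi_i$ of the theorem lists the summands of $B_1$ in order, then those of $B_2$, and so on.

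\subsection{Proof of Theorem \ref{thm:main} from the key lemmas\label{sub:proof}}

We fix $\theta$ and omit it from the notation where possible.

\paragraph{Step 1: existence of the limit.} For $w\in C^1(\TT)$ let
\[
U_n(w):=\exp\Big(-\int e^{\alpha_n(w+W_n)}dt\Big).
\]
Let $w$ be $\cF_{n-1}$-measurable with $\norm w\le T_{n-1}$, and let $0<s\le1$. By \eqref{eq:Z},
\[
U_n(w+\log s)=\exp\left(-s^{\alpha_n}\eta_n^{\tau_n}\big[e^{\alpha_n(w+W_{n-1})}\big]\right),
\]
and $\norm{\alpha_n(w+W_{n-1})}\le D_{n-1}$. Apply Lemma \ref{lem:d}(ii) conditionally on $\cF_{n-1}$. Because $\alpha_nm_n(\tau_n)=\alpha_{n-1}$, the stable term is exactly $U_{n-1}(w+\log s)$. Using \eqref{eq:r}, \eqref{eq:eps} and $\alpha_n\ge p_n$, we get
\begin{equation}
\E\big|\E[U_n(w+\log s)\mid\cF_{n-1}]-U_{n-1}(w+\log s)\big|\le\eps2^{-n}s^{p_n^2}.\label{eq:drift}
\end{equation}

For deterministic $w$ this applies to all large $n$. So the bounded sequence $U_n(w)$ is the sum of an $L^1$-bounded martingale and a sequence with integrable total variation, and it converges almost surely. Since $\alpha_n\to1$, it follows that $Z_n[e^w]$ converges almost surely in $[0,\infty]$.

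Altering finitely many blocks multiplies the densities of the $Z_n$ by factors that are bounded above and below, uniformly in $n$. Hence $\{\lim Z_n[\TT]=0\}$ and $\{\lim Z_n[\TT]=\infty\}$ are tail events. Summing \eqref{eq:drift} with $w=0$ and $s=1$ gives $|\E e^{-\lim Z_n[\TT]}-e^{-1}|\le\eps<\frac14$. So neither event has probability one, and both are null.

Using a countable dense set of functions $w$, we conclude that $Z_n$ converges almost surely to a nonzero finite measure $M=M^\theta$. Summing \eqref{eq:drift} once more, for $\cF_n$-measurable $w$ with $\norm w\le T_n$ and $0<s\le1$ we have
\begin{equation}
\E\big|\E[e^{-sM[e^w]}\mid\cF_n]-U_n(w+\log s)\big|\le\eps2^{-n}s^{p_{n+1}^2}.\label{eq:master}
\end{equation}

With $n=0$ and $w=0$ this is \eqref{eq:law}. With general $n$ and $w=0$ it gives
\[
1-\E e^{-sM[\TT]}\le s^{\alpha_n}\E Z_n[\TT]+s^{p_{n+1}^2}.
\]
Both exponents tend to $1$, so $M[\TT]$ has all moments of order in $(0,1)$.

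The construction commutes with rotations, so $(h,M)$ is stationary. For an open arc $A$, the event $\{M[A]=0\}$ is a tail event. If it had probability one, then by stationarity $M$ would vanish. So $M$ has full support. For a Borel set $A$ of Lebesgue measure $|A|$ we have $\int M[A+x]\,dx=|A|\,M[\TT]$, and therefore
\begin{equation}
\E M[A]=|A|\cdot\E M[\TT]\qquad(0\cdot\infty:=0).\label{eq:mean}
\end{equation}

\paragraph{Step 2: mutual singularity.} Consider the $\cF_n$-measurable functions
\[
w_n^\pm:=\pm\Delta_n(B_n-\alpha_nV_n)-\Delta_n^2V_n,
\]
which satisfy $\norm{w_n^\pm}\le T_n$. After tilting by $e^{\alpha_nB_n(t)}$, the variable $B_n(t)-\alpha_nV_n$ is centered Gaussian with variance $V_n$. So \eqref{eq:Z} gives
\begin{align*}
\E Z_n[e^{\alpha_nw_n^\pm}]&\le\E e^{D_{n-1}}\cdot c_n(\tau_n)\exp\left[\left(\tfrac12\alpha_n^2-\alpha_n\right)\Delta_n^2V_n\right]\\
&\le Q_n\,c_n(\tau_n)\,e^{-\Delta_n^2V_n/8}\le4^{-n}.
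\end{align*}
The last step uses $\eps_n\le\Delta_n^2/8$ and Lemma \ref{lem:block}(iii). By \eqref{eq:master}, $\E(1-e^{-M[e^{w_n^\pm}]})\le4^{-n}+2^{-n}$. Hence $\sum_nM[e^{w_n^\pm}]<\infty$ almost surely.

Now $e^{w_n^+}+e^{w_n^-}\ge1$ wherever $|B_n-\alpha_nV_n|\ge\Delta_nV_n$. By the Borel-Cantelli lemma for the measure $M^\theta$, it is almost surely carried by the set
\[
\{t:\ |B_n(t)/V_n-\alpha_n(\theta)|<\Delta_n\text{ for all large }n\}.
\]
By \eqref{eq:sep} these sets are disjoint for distinct $\theta$. This proves (c).

\paragraph{Step 3: martingale approximation.} Let $A_n:=e^{W_{n-1}}\eta_n^\tau$, where $\tau$ is either $\tau_n'$ or $\tau_n''$. In both cases $m_n(\tau)=\alpha_{n-1}$. Fix $w\in C^1(\TT)$. Lemma \ref{lem:d}(ii), together with \eqref{eq:r}, shows that
\[
\E[e^{-A_n[e^w]}\mid\cF_{n-1}]-U_{n-1}(w)\to0\quad\text{in }L^1,
\]
and the same holds with $w+\log2$ in place of $w$. Therefore
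\[
\E\left(e^{-A_n[e^w]}-U_{n-1}(w)\right)^2=\E U_{n-1}(w+\log2)-\E U_{n-1}(w)^2+o(1).
\]
Both expectations on the right tend to $\E e^{-2M[e^w]}$. It follows that $A_n\to M$ in probability.

For $\tau=\tau_n'$, the measure $A_n$ is a deterministic multiple of $e^{\chi_1+\dots+\chi_{i_n}}dt$ for some $i_n\to\infty$. This is the first convergence in (d).

\paragraph{Step 4: mollification.} For $\tau=\tau_n''$, the measure $A_n$ is a deterministic multiple of $e^{F_n}dt$, where $F_n:=h_{n-1}+B_n^\tau$. Let $\delta_n:=\ell_n^{-\lfloor\sigma_n''J_n\rfloor-1/2}$. For any mollifier $\varphi$,
\[
\sup|F*\varphi_\delta-F|\le C_\varphi\delta\norm F,\qquad\sup|F*\varphi_\delta|\le C_\varphi|F|_\delta.
\]
By \eqref{eq:fourier} and \eqref{eq:eps}, for $j>n$ we have $\E|B_j|_{\delta_n}\le3\delta_n^{-1}(2\eps_j)^{1/2}\le5\cdot2^{-j}$. Combining this with Lemma \ref{lem:block}(iv),
\[
\E\sup|h*\varphi_{\delta_n}-F_n|\le C_\varphi\Big(\eps_n\E\norm{h_{n-1}}+\eps_n+5\cdot2^{-n}\Big)\to0.
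\]
So the second convergence in (d) follows from Step 3. It shows that $M$ is a function of $h$, and that the restriction of $M$ to an open arc depends only on $h$ on that arc.

\paragraph{Step 5: the shift rule.} By Step 4, we may define $M(h)$ as the almost sure limit of $c_n'e^{h*\varphi_{\delta_n}}dt$ along a subsequence. If $\xi\in H$ is a trigonometric polynomial, then $\xi*\varphi_{\delta_n}\to\xi$ uniformly, and \eqref{eq:rule} follows.

For general $\xi\in H$, take trigonometric polynomials $\xi_i\to\xi$ in $H$. Along a subsequence, $\xi_i\to\xi$ Lebesgue-almost everywhere and $M(h+\xi_i)\to M(h+\xi)$ almost surely. By \eqref{eq:mean}, almost surely $\xi_i\to\xi$ also $M(h)$-almost everywhere. Fatou's lemma gives $M(h+\xi)\ge e^\xi M(h)$ almost surely. The same inequality for $-\xi$, evaluated at $h+\xi$, is the reverse one. Thus $M$ is a GMC, and it has no atoms by Theorem \ref{thm:atoms}.

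\paragraph{Step 6: the subcritical chaoses.} Write $K_{\le n}:=K_1+\dots+K_n$, and let $0<\gamma\le\overline\alpha_n$. By telescoping and Lemma \ref{lem:block}(ii),
\begin{equation}
\int\left(e^{\gamma^2K}-e^{\gamma^2K_{\le n}}\right)dt\le\sum_{j>n}e^{V_1+\dots+V_{j-1}}\eps_j\le\sum_{j>n}4^{-j}Q_j^{-2}.\label{eq:L2}
\end{equation}
Since $\overline\alpha_n\to1$, the function $e^{\gamma^2K}$ is integrable for every $\gamma<1$. So the martingale in (a) is bounded in $L^2$ and converges.

Take $\gamma=\alpha_n$ and $c_n'':=\E Z_n[\TT]$. Then $Z_n=c_n''\cE(\gamma h_n)$, and $c_n''\le Q_j$ for $j>n$. For continuous $f$, \eqref{eq:L2} gives
\[
\E\left(c_n''M_{\alpha_n}[f]-Z_n[f]\right)^2\le4^{-n}\sup|f|^2.
\]
As $Z_n\to M$, this completes the proof of (d).

\paragraph{Step 7: criticality.} A subcritical $M^\theta$ has a multiple of $dt$ as its expectation, by \eqref{eq:mean}. So Theorem \ref{thm:shamov} and Step 2 allow at most one subcritical $M^\theta$. Fix a $\theta$ with $\E M^\theta[\TT]=\infty$.

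In Step 3, with $\tau=\tau_n'$, we have $A_n=\E A_n[\TT]\cdot\cE(\chi_1+\dots+\chi_{i_n})$. Since $A_n\to M^\theta$, Fatou's lemma gives $\E A_n[\TT]\to\infty$. Hence the total mass of $\cE(\chi_1+\dots+\chi_{i_n})$ tends to zero in probability.

Suppose that $M'$ is a nonzero subcritical GMC over $h$. Restricting it to a deterministic set, we may assume that $\E M'=f\,dt$ with $f$ bounded. It is also a GMC over the Gaussian sequence that generates all the $\chi_i$, because a Cameron-Martin shift of that sequence shifts $h$ by a Cameron-Martin vector. Theorem \ref{thm:shamov} and the Cameron-Martin formula give
\[
\E\big[M'[\TT]\mid\chi_1,\dots,\chi_i\big]=\cE(\chi_1+\dots+\chi_i)[f].
\]
The left side converges to $M'[\TT]$, so $M'=0$, a contradiction. This proves (a). It also shows that $\E M^\theta[\TT]=\infty$ for every $\theta$, which together with \eqref{eq:mean} completes (b).\qed

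\subsection{The freezing lemma\label{sub:freeze}}

In the next lemma $N$ may tend to infinity along any subsequence.

\begin{lem}\label{lem:freeze}
Let $R_N$ and $R$ be smooth, even, positive definite functions on $\RR$, supported in $[-\frac12,\frac12]$ and equal to $1$ at $0$. Assume that $R_N\to R$ in $C^\infty$ and $m_N\to m\in(0,1)$. Let $G$ be the stationary Gaussian field on $\RR/N\ZZ$ with covariance $R_N$, let $u=u_N$, and put
\[
\nu_N(dt):=Nu\exp\left[u(G(Nt)-u)/m_N\right]dt,\qquad t\in\TT.
\]
Then $1-\E e^{-s\nu_N[\TT]}\le Cs^{m_N}$ for $s\le1$ and large $N$. Moreover, for positive continuous $f$,
\[
\E e^{-\nu_N[f]}\to\exp\Big(-A\int f^m\,dt\Big),
\]
where $A$ is a positive continuous function of $m$ and $\kappa:=-R''(0)$.
\end{lem}

\begin{proof}
Since $R$ is positive definite and compactly supported, $\kappa>0$ and $R(x)<1$ for $x\ne0$. So there are $c,C>0$ such that, for large $N$,
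\begin{equation}
cx^2\le1-R_N(x)\le Cx^2,\qquad|x|\le\tfrac12.\label{eq:parabola}
\end{equation}
By the Sobolev inequality, the $C^2$ norms of $G$ on intervals of length $2$ are tight as $N\to\infty$.

Let $L_N(s):=\E e^{-s\nu_N[f]}$ for $0<s\le1$. By the choice of $u$, the variable $y=u(G(Nt)-u)$ has density $(Nu)^{-1}e^{-y-y^2/2u^2}$. Therefore
\begin{equation}
-L_N'(s)=\int_\TT f(t)\int_\RR e^{(1/m_N-1)y-y^2/2u^2}\,\E_{t,y}e^{-s\nu_N[f]}\,dy\,dt,\label{eq:palm}
\end{equation}
where $\E_{t,y}$ denotes expectation conditioned on $G(Nt)=u+y/u$. The conditioning replaces $G(Nt+x)$ by $\tilde G(x)+R_N(x)(u+y/u)$, where $\tilde G(x):=G(Nt+x)-R_N(x)G(Nt)$.

Split $\nu_N[f]=I_1+I_2+I_3$ according to whether $|x|\le\frac12$, $\frac12<|x|\le1$ or $|x|>1$. The conditioning affects only $I_1$, and $I_3$ is independent of $I_1$ both before and after it. Without the conditioning, $I_1+I_2\to0$ in probability, because $\sup_{|x|\le1}G(Nt+x)$ is tight. Hence
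\[
\E_{t,y}e^{-s\nu_N[f]}=L_N(s)\E_{t,y}e^{-sI_1}+o(1).
\]

Under the conditioning, the substitution $x=z/u$ gives
\begin{equation}
I_1=\int_{|z|\le u/2}f\Big(t+\frac z{uN}\Big)\exp\left[\frac{u\tilde G(z/u)-u^2(1-R_N(z/u))+yR_N(z/u)}{m_N}\right]dz.\label{eq:I1}
\end{equation}
We have $\tilde G(0)=0$, and $\tilde G'(0)$ converges in law to a centered Gaussian $\mathcal N$ of variance $\kappa$. By \eqref{eq:parabola}, the numerator in \eqref{eq:I1} is at most $|z|\sup_{|x|\le1/2}|\tilde G'(x)|-cz^2+|y|$. Taylor's formula and dominated convergence now show that $I_1$ converges in law to $f(t)e^{y/m}\Lambda$, where
\[
\Lambda:=\int_\RR e^{(\mathcal Nz-\kappa z^2/2)/m}dz=\sqrt{2\pi m/\kappa}\;e^{\mathcal N^2/2\kappa m}.
\]

To pass to the limit in \eqref{eq:palm} we need a bound for $y\ge0$. Restrict \eqref{eq:I1} to $|z|\le1$ and apply Jensen's inequality. The average of $u\tilde G(z/u)$ over $|z|\le1$ is a centered Gaussian of bounded variance, so \eqref{eq:parabola} gives
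\[
\E_{t,y}e^{-s\nu_N[f]}\le\E_{t,y}(sI_1)^{-1}\le Cs^{-1}e^{-y/m_N+Cy/u^2}.
\]
The term $Cy/u^2$ is absorbed by $-y^2/2u^2$, up to a constant. Thus, for all real $y$ and $s\le1$, the integrand in \eqref{eq:palm} is at most
\[
C\min\left(e^{(1/m_N-1)y},\ s^{-1}e^{-y}\right).
\]
Integrating, $-L_N'(s)\le Cs^{m_N-1}$. With $f=1$ this gives the first assertion.

By dominated convergence in \eqref{eq:palm}, for each $s\in(0,1]$,
\begin{align*}
-L_N'(s)&=L_N(s)\int_\TT f(t)\int_\RR e^{(1/m-1)y}\E e^{-sf(t)e^{y/m}\Lambda}\,dy\,dt+o(1)\\
&=L_N(s)\cdot ms^{m-1}A\int f^m\,dt+o(1),
\end{align*}
where $A:=\Gamma(1-m)\E\Lambda^{m-1}$. So the derivative of $L_N(s)\exp(As^m\int f^m)$ tends to zero pointwise on $(0,1]$. It is bounded by $Cs^{m/2-1}$. Integrating it and using $L_N(0)=1$ gives the second assertion.
\end{proof}

\subsection{Proof of Lemma \ref{lem:block}\label{sub:block}}

We choose first $N$, then $q$, then $\ell$. Each choice contributes at most $\eps/3$ to the distance in (i). To prove convergence uniformly over the compact set $\Pi$, it is enough to consider convergent sequences of parameters.

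\paragraph{The choice of $N$.} The function $\rho\Psi_\tau(ak_N(t))$ is a power series in $k_N$ with nonnegative coefficients, so it is the covariance of a stationary Gaussian field $G_\tau$ on $\TT$. The variance of $G_\tau$ is $u^2/m(\tau)^2$. Hence $G_\tau(t)=uG(Nt)/m(\tau)$, where $G$ is as in Lemma \ref{lem:freeze} with covariance
\[
R_\tau(x):=\Psi_\tau(ak(x))/\Psi_\tau(a).
\]
This function depends continuously on $\tau\in\Pi$ in $C^\infty$.

Let $A(\tau)$ be the constant of Lemma \ref{lem:freeze} for $R_\tau$ and $m(\tau)$. Define $c(\tau)$ by
\[
c(\tau)\cE(G_\tau)=A(\tau)^{-1/m(\tau)}\nu_N.
\]
It is continuous in $\tau$, and it does not depend on $q$ or $\ell$. Along any sequence $\tau_N\to\tau$ in $\Pi$, Lemmas \ref{lem:freeze} and \ref{lem:d}(i) show that both $c(\tau_N)\cE(G_{\tau_N})$ and $S_{m(\tau_N)}$ converge to $S_{m(\tau)}$ in $d_{p,r}$. So we can fix $N$ with $2N^{-1/2}\le\eps$ and
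\[
\sup_{\tau\in\Pi}d_{p,r}\big(c(\tau)\cE(G_\tau),S_{m(\tau)}\big)\le\eps/3.
\]
From now on, all the measures considered have expected mass at most $\max_\Pi c$. So the tail hypothesis of Lemma \ref{lem:d}(i) holds with $p'=1$.

\paragraph{The choice of $q$.} For $\tau=(\beta,\sigma,\iota)$ put $P_\tau(t):=\prod_{j\le J}\zeta_j(t)$, where
\[
\zeta_j(t):=\begin{cases}\displaystyle\int_\TT e^{\beta g_j(t,v)-\beta^2a/2}\,dv,&j\le\sigma J,\\[2mm]
\exp\left[\iota\beta\bar\chi_j(t)-\frac12\iota\beta^2\E\bar\chi_j(t)^2\right],&j>\sigma J.\end{cases}
\]
The $\zeta_j$ are independent stationary processes with mean $1$. Their covariances in the two cases are
\[
q^{-1}\Psi(\beta^2ak_N(t))\qquad\text{and}\qquad q^{-1}\iota\Psi'(0)\beta^2ak_N(t)+O(q^{-2}).
\]

We also have $\E(\zeta_j(t)-1)^4=O(q^{-2})$, uniformly in $\tau$. In the first case, write this moment as an integral over $(v_1,\dots,v_4)\in\TT^4$. The integrand is bounded. By independence it vanishes unless each $v_i$ is within $1/q$ of another one, and such points form a set of measure $O(q^{-2})$. In the second case the bound holds because $\bar\chi_j(t)$ has variance $O(q^{-1})$.

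Let $q\to\infty$ and $\tau_q\to\tau$, and recall that $J\sim\rho q$. By Lyapunov's central limit theorem, $\sum_j(\zeta_j-1)$ converges to $G_\tau$ in finite-dimensional distributions. The fourth moment bound also gives, in probability,
\[
\sum_j(\zeta_j(t)-1)^2\to\E G_\tau(t)^2,\qquad\max_j|\zeta_j(t)-1|\to0.
\]
Expanding the logarithm, we see that $P_{\tau_q}$ converges to $\exp(G_\tau-\frac12\E G_\tau^2)$ in finite-dimensional distributions.

Furthermore, $\E P_{\tau_q}(0)P_{\tau_q}(t)$ converges uniformly in $t$ to the continuous function $\exp[\rho\Psi_\tau(ak_N(t))]$. So for continuous $f$, Riemann sums approximate $\int fP_{\tau_q}dt$ in $L^2$, with an error that vanishes when first $q\to\infty$ and then the mesh tends to zero. Hence $\int fP_{\tau_q}dt\to\cE(G_\tau)[f]$ in law. The same argument with Riemann sums shows that $\cE(G_{\tau_q})[f]$ has this limit too. By Lemma \ref{lem:d}(i), for all large $q$,
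\[
\sup_{\tau\in\Pi}d_{p,r}\big(c(\tau)P_\tau\,dt,\ c(\tau)\cE(G_\tau)\big)\le\eps/3.
\]
Since $V=Ja\to\infty$ while $c$ stays fixed, we can fix $q$ so that (iii) holds as well.

\paragraph{The choice of $\ell$.} The fields $g_j$ are now fixed. For every continuous $\Phi$ on $\TT^{1+J}$,
\begin{equation}
\int_\TT\Phi(t,\ell t,\dots,\ell^Jt)\,dt\to\int_{\TT^{1+J}}\Phi\qquad(\ell\to\infty).\label{eq:weyl}
\end{equation}
For characters this holds because a nonzero integer polynomial in $\ell$ has finitely many roots. The general case follows by density, and the convergence is uniform on compact sets of functions $\Phi$.

Applying \eqref{eq:weyl} pathwise, for each continuous $f$ we get $\cE(B^\tau)[f]\to\int fP_\tau\,dt$ almost surely, uniformly in $\tau\in\Pi$. Here we use that $\lfloor\sigma J\rfloor$ takes finitely many values. By the argument of Lemma \ref{lem:d}(i), the distance between $c(\tau)\cE(B^\tau)$ and $c(\tau)P_\tau dt$ tends to zero uniformly on $\Pi$. This proves (i) for large $\ell$.

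The kernel $K_B$ vanishes for $|t|\ge1/2N$. By \eqref{eq:weyl},
\begin{align*}
\lim_{\ell\to\infty}\int\left(e^{\gamma^2K_B}-1\right)dt&=\int\left[\left(1+q^{-1}\Psi(\gamma^2ak_N(t))\right)^J-1\right]dt\\
&\le N^{-1}e^{\rho\Psi(\gamma^2a)}\le N^{-1}e^{u^2/4}\le N^{-1/2}.
\end{align*}
This proves (ii) for large $\ell$.

For (iv), let $i:=\lfloor\sigma J\rfloor$ and $\delta=\ell^{-i-1/2}$. We have $\E\norm{\chi_j}=O(\ell^j)$ and $\E\norm{\bar\chi_j}=O(1)$, so $\delta\E\norm{B^\tau}=O(\ell^{-1/2})$. Next, $B-B^\tau=\sum_{j>i}(\chi_j-\bar\chi_j)$, and
\[
|\chi_j-\bar\chi_j|_\delta\le\sum_{l\in\ZZ}\sum_{l'\ne0}|\hat g_j(l,l')|\left(1+\delta|l+l'\ell^j|\right)^{-2}.
\]
For $j>i$ and $l'\ne0$ we have $\delta|l+l'\ell^j|\ge\ell^{1/2}-|l|\to\infty$. Since $g_j$ is smooth, $\sum_{l,l'}\E|\hat g_j(l,l')|<\infty$, so $\E|B-B^\tau|_\delta\to0$ by dominated convergence. There are finitely many values of $i$, so (iv) holds for all large $\ell$.\qed

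\subsection{A remark on logarithmic fields}

The covariance constructed here is far from logarithmic, and Theorem \ref{thm:main} makes no assertion about logarithmic kernels. It shows that any uniqueness theorem for their critical chaos has to use a special property of those kernels. The shift rule, stationarity, locality, $\sigma$-positivity and moments of all orders below $1$ are not sufficient, even when taken together.

\end{document}
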